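\documentclass[1p,12pt]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{prob}[lemma]{Problem}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\lev}{lev}

\begin{document}

\begin{frontmatter}

\title{Conjugation of Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solutions of the conjugacy equation $xz=zy$ for words have been known since 1962. The same equation $XZ=ZY$ for languages has been understood only in special cases, such as two-element sets and finite biprefix codes. We solve it for all rational codes $X$ and $Y$. Its solutions are the unions of sets $X^kZ_i$, where $Z_1,\ldots,Z_r$ are computable rational languages, which are finite if $X$ is finite. We show that conjugacy of rational codes is decidable in polynomial time. We also prove that, on finite codes, the conjugacy of Ara\'ujo, Konieczny and Malheiro coincides with the shift equivalence of Williams and differs from strong shift equivalence.
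\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sint}

Let $S$ be a monoid and let $a,b\in S$. When $S$ is a group, each of the following conditions says that $a$ and $b$ are conjugate:
\begin{align}
a\sim_l b&\iff \exists_{g\in S}\ \ ag=gb,\label{el}\\
a\sim_o b&\iff \exists_{g,h\in S}\ \ ag=gb\text{ and }bh=ha,\label{eo}\\
a\sim_p b&\iff \exists_{u,v\in S}\ \ a=uv\text{ and }b=vu.\label{ep}
\end{align}
In other monoids these conditions may differ. The relation $\sim_o$ is due to Otto \cite{Ot84}. Ara\'ujo, Konieczny and Malheiro \cite{AKM14} refined it to a relation $\sim_c$ that remains meaningful when $S$ has a zero. If $S$ has no zero divisors and $a,b\ne0$, then $a\sim_c b$ means that (\ref{eo}) holds with $g,h\neq 0$. They asked for descriptions of $\sim_c$ in further semigroups, and they drew attention to the role of $\sim_p$ in symbolic dynamics. In that subject the transitive closure $\sim_p^*$ of $\sim_p$ is called \emph{strong shift equivalence}, and it is compared with \emph{shift equivalence}:
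\begin{equation}\label{es}
a\sim_s b\iff \exists_{g,h\in S}\,\exists_{n\geq1}\ \ ag=gb,\ \ bh=ha,\ \ gh=a^n,\ \ hg=b^n.
\end{equation}
One always has ${\sim_p^*}\subseteq{\sim_s}\subseteq{\sim_o}\subseteq{\sim_l}$. Williams' Conjecture \cite{Wi73}, disproved by Kim and Roush \cite{KiRo99}, asserted that $\sim_p^*$ and $\sim_s$ agree for nonnegative integer matrices of all sizes.

In a free monoid $A^*$ all these relations coincide. This follows from the theorem of Lyndon and Sch\"utzenberger \cite{LySc62}: for nonempty words $x$ and $y$, we have $xz=zy$ if and only if $x=uv$, $y=vu$ and $z\in x^*u$ for some words $u$ and $v$.

The situation changes when words are replaced by sets of words. The subsets of $A^*$, called \emph{languages}, form a monoid with zero $\emptyset$ and without zero divisors. Conjugacy in this monoid is governed by the equation
\begin{equation}\label{emain}
XZ=ZY,\qquad Z\neq\emptyset.
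\end{equation}
Its solutions can be very complicated. Kunc \cite{Ku07} found a finite language $X=Y$ for which the largest solution is not recursively enumerable.

Positive results have been confined to special classes. Cassaigne, Karhum\"aki and Ma\v{n}uch \cite{CKM01} studied (\ref{emain}) systematically and determined the conjugate two-element sets. Cassaigne, Karhum\"aki and Salmela \cite{CKS09} treated finite biprefix codes, for which they showed that solvability is decidable and that the largest solution is rational; see also \cite{Sa09}. For $X=Y$, Ratoandromanana \cite{Ra89} solved the equation when $X$ is a prefix code. Building on her work, Karhum\"aki, Latteux and Petre \cite{KLP05} proved that the largest language commuting with a rational code is rational. To our knowledge, it has not been known whether solvability of (\ref{emain}) is decidable even for finite prefix codes.

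This paper solves (\ref{emain}) for all rational codes, that is, for the bases of all rational free submonoids of $A^*$. We prove the following.
\begin{itemize}
\item[(1)] For rational codes $X$ and $Y$, one can compute rational languages $Z_1,\ldots,Z_r$ ($r\geq0$) such that the solutions of (\ref{emain}) are exactly the nonempty unions of sets $X^kZ_i$. If $X$ is finite, so is every $Z_i$ (Theorem~\ref{tmain}). This extends the Lyndon--Sch\"utzenberger description from words to codes, and it contains the rationality theorems of \cite{CKS09,KLP05}.
\item[(2)] The relations $\sim_l$ and $\sim_c$ on rational codes are decidable in polynomial time (Theorem~\ref{tpoly}).
\item[(3)] On finite codes, ${\sim_p^*}\subsetneq{\sim_s}={\sim_c}\subsetneq{\sim_l}$ (Theorems~\ref{tse} and~\ref{twil} and Example~\ref{easym}). In particular, the analogue of Williams' Conjecture fails for finite codes.
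\end{itemize}
Throughout (1)--(3), the conjugating languages are allowed to be arbitrary. The assumption that both $X$ and $Y$ are codes is essential to the proofs, and we make no claim about other languages.

Our method is to locate the words of a solution inside the product of two automata. It draws on standard ideas from the theory of finite-to-one maps in symbolic dynamics: components of maximal entropy, magic words, and closing maps \cite[Chapters~8 and~9]{LiMa95}.

Section~\ref{saut} fixes notation, and Section~\ref{sful} contains the facts about unambiguous automata that we need. The connection between solutions and paths is made in Section~\ref{sbri}. Results (1) and (2) are proved in Section~\ref{srat}, and (3) in Sections~\ref{sfin} and~\ref{swil}. Section~\ref{spro} lists some problems.

\section{Codes and Their Automata}\label{saut}

Fix a finite alphabet $A$. We write $\eps$ for the empty word, $A^+$ for $A^*\setminus\{\eps\}$, and $|w|$ for the length of a word $w$. A \emph{code} is a nonempty set $X\subseteq A^+$ such that every word has at most one factorization into words of $X$. A language is \emph{rational} if it is accepted by a finite automaton.

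\begin{defi}
Let $X$ and $Y$ be nonempty languages. A \emph{conjugator} from $X$ to $Y$ is a nonempty language $Z$ with $XZ=ZY$. We write $X\sim_lY$ if there is such a language. Thus $X\sim_cY$ if and only if $X\sim_lY$ and $Y\sim_lX$.
\end{defi}

Any nonempty union of conjugators is a conjugator. If $Z$ is a conjugator, then so is $X^kZ=ZY^k$ for every $k\geq0$.

\begin{lemma}\label{lsuf}
Let $Z$ be a conjugator from a code $X$ to a code $Y$, and let $z\in Z$. For every $u\in X^*$, the word $uz$ is a suffix of a word of $Y^*$. For every $v\in Y^*$, the word $zv$ is a prefix of a word of $X^*$. In particular, $X^*$ and $Y^*$ have the same factors.
\end{lemma}
\begin{proof}
Choose $u'\in X^*$ such that $u'u\in X^n$ with $n\geq|uz|$. Then $u'uz\in ZY^n$, and every word of $Y^n$ has length at least $|uz|$. The second statement is symmetric.
\end{proof}

From now on, an \emph{automaton} is a finite digraph whose edges are labelled by letters. Its vertices are called \emph{states}, and its strongly connected components are called \emph{components}. Paths of length zero are allowed. By the \emph{labels} of an automaton we mean the labels of its paths. An automaton is \emph{unambiguous} if a path is determined by its origin, its end and its label.

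\begin{defi}
An \emph{automaton of} a code $X$ is a strongly connected unambiguous automaton with a distinguished state $1$ such that $X$ is the set of labels of the \emph{returns}. A return is a nonempty path from $1$ to $1$ that does not visit $1$ in between.
\end{defi}

In such an automaton, each word of $X^N$ labels exactly one closed path at $1$, and this path consists of $N$ returns. The labels of the paths with origin $1$ are the prefixes of the words of $X^*$. The labels of the paths with end $1$ are their suffixes, and the labels of all paths are their factors.

Every rational code has an automaton \cite[Chapter~4]{BPR10}. To construct one, take a deterministic automaton accepting $X$ and add a new state $1$. Give it copies of the edges that leave the initial state and of the edges that enter a final state, and a loop for each edge that does both. Then delete the states that lie on no return. Since $X$ is a code, each word labels at most one closed path at $1$, and strong connectivity then gives unambiguity. The construction takes polynomial time.

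\begin{rem}\label{rdual}
Reversing all words and all edges, and interchanging $X$ and $Y$, preserves equation (\ref{emain}). We refer to this symmetry as \emph{duality}.
\end{rem}

\section{Full Components}\label{sful}

For an automaton $\cH$, let $\lam(\cH)$ be the spectral radius of its adjacency matrix. We use two standard facts.
\begin{itemize}
\item[(P1)] Let $\cH$ be strongly connected with at least one edge. There are constants $c,C>0$ such that, for all $n$, the number of paths of length $n$ with a given origin (or with a given end) lies between $c\lam(\cH)^n$ and $C\lam(\cH)^n$.
\item[(P2)] Let $\cH$ and $\cH'$ be strongly connected and unambiguous, and let every label of $\cH'$ be a label of $\cH$. Then $\lam(\cH')\leq\lam(\cH)$, with equality if and only if $\cH$ and $\cH'$ have the same labels.
\end{itemize}
Fact (P1) follows from the existence of positive Perron eigenvectors. By (P1), the labels of a strongly connected unambiguous $\cH$ have growth rate $\lam(\cH)$. So (P2) is the theorem that a proper subshift of an irreducible sofic shift has smaller entropy \cite[Corollary~4.4.9]{LiMa95}.

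In this section and the next, $X$ and $Y$ are rational codes with automata $\cA$ and $\cB$, and we assume that $X^*$ and $Y^*$ have the same set $L$ of factors. By Lemma~\ref{lsuf}, there is no conjugator otherwise. Put $\lam=\lam(\cA)=\lam(\cB)$.

\begin{defi}
Let $\cH$ be an unambiguous automaton whose labels lie in $L$. A component $F$ of $\cH$ is \emph{full} if $\lam(F)=\lam$. By (P2), this holds if and only if every word of $L$ labels a path in $F$.
\end{defi}

\begin{lemma}\label{lful}
Let $\cH$ be an unambiguous automaton whose labels lie in $L$. Then:
\begin{itemize}
\item[\rm(1)] no path leads from one full component of $\cH$ to another;
\item[\rm(2)] there is $g\in L$ such that every path with label $g$ meets a full component.
\end{itemize}
\end{lemma}
\begin{proof}
Let $m$ be the number of states of $\cH$. Suppose that a path $\tau$ leads from a full component $F$ to a full component $F'\neq F$. We may assume that its first edge leaves $F$. Consider the paths $\pi\tau\pi'$, where $\pi$ lies in $F$, $\pi'$ lies in $F'$, and their lengths add up to $n$. Such a path determines $\pi$ and $\pi'$. By (P1), there are at least $c(n+1)\lam^n$ of these paths, for some constant $c>0$. On the other hand, $L$ has $O(\lam^n)$ words of length $n+|\tau|$, and each of them labels at most $m^2$ paths. This contradiction proves (1).

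For each component that is not full, choose a word of $L$ that labels no path in it. Let $g_0\in X^*$ have all the chosen words as factors, and let $g=g_0^m$. A path changes component fewer than $m$ times. So a path with label $g$ reads one copy of $g_0$ inside a single component, and that component must be full.
\end{proof}

The \emph{product} of two automata has as its states the pairs of states, and as its edges the pairs of edges with equal labels. A path in the product is therefore a pair of paths with the same label. A product of unambiguous automata is unambiguous. Put
\[
\cG=\cA\times\cB .
\]
Fix $g\in L$ that satisfies Lemma~\ref{lful}(2) for each of $\cA\times\cA$, $\cB\times\cB$ and $\cG$. Call a word \emph{rich} if it has $g$ as a factor. Both $X^*$ and $Y^*$ contain rich words.

\begin{lemma}\label{lric}
Let $u$ be a rich word and let $w$ be any word.
\begin{itemize}
\item[\rm(1)] Two paths in $\cB$ with label $uw$ and the same end coincide over $w$.
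\item[\rm(2)] If a path in $\cG$ with label $uw$ ends in a full component $F$, then its part over $w$ lies in $F$.
\end{itemize}
The dual statements, for paths in $\cA$ and $\cG$ with label $wu$, also hold.
\end{lemma}
\begin{proof}
The path in (2) meets a full component while reading $u$. By Lemma~\ref{lful}(1), this component is $F$. A path cannot leave a component and come back, so (2) follows. Since $\cB$ is unambiguous, the diagonal of $\cB\times\cB$ is a component, and it is full. The same argument applied to $\cB\times\cB$ gives (1).
\end{proof}

A path $\pi$ in $\cG$ has \emph{projections} $\pi_\cA$ and $\pi_\cB$. We say that $\pi$ is a \emph{lift} of each of them.

\begin{lemma}\label{llif}
Let $F$ be a full component of $\cG$. Every path in $\cA$, and every path in $\cB$, has a lift in $F$. Moreover, there is a path $\pi^*$ in $F$ such that every path in $\cA$ ending with $\pi^*_\cA$ has a lift in $F$ with the same end as $\pi^*$.
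\end{lemma}
\begin{proof}
Relabel each edge of $F$ by its projection to $\cA$, and each edge of $\cA$ by itself. Both automata remain unambiguous, so (P2) shows that every path in $\cA$ has a lift in $F$. The same holds for $\cB$.

Let $s_1,\ldots,s_k$ be the states of $F$ with first coordinate $1$. Suppose that, for each $i$, every path in $\cA$ with end $1$ can be extended backwards to a path that has no lift in $F$ with end $s_i$. Further backward extensions keep this property. Extending for $i=1,\ldots,k$ in turn, we obtain a path with no lift in $F$ at all, which is impossible.

Hence there are $i$ and a path $\alpha$ such that every path ending with $\alpha$ has a lift in $F$ with end $s_i$. Let $\pi^*$ be such a lift of $\alpha$ itself.
\end{proof}

\section{Bridges}\label{sbri}

We call the states $(1,q)$ of $\cG$ the \emph{$X$-states}, and the states $(p,1)$ the \emph{$Y$-states}. By Lemma~\ref{llif}, a full component has states of both kinds. For a path $\pi$ in $\cG$, let $N_X(\pi)$ be the number of its edges that end in an $X$-state. Define $N_Y(\pi)$ in the same way.

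\begin{defi}\label{dadm}
Let $F$ be a full component of $\cG$.
\begin{itemize}
\item[(a)] $F$ is \emph{balanced} if $N_X(\pi)=N_Y(\pi)$ for every closed path $\pi$ in $F$.
\item[(b)] $F$ is \emph{left closing} if there is an integer $d$ with the following property. Any two paths in $F$ with the same projection to $\cA$ and the same end are in the same state at every moment by which they have entered $X$-states at least $d$ times.
\item[(c)] $F$ is \emph{right closing} if there is an integer $d$ with the following property. Any two paths in $F$ with the same projection to $\cB$ and the same origin are in the same state at every moment after which they enter $Y$-states at least $d$ times.
\end{itemize}
We say that $F$ is \emph{admissible} if it satisfies (a), (b) and (c).
\end{defi}

Reversing a path changes its number of entries into $X$-states, or into $Y$-states, by at most one. For a closed path it changes nothing. So duality preserves (a) and interchanges (b) and (c).

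If $F$ is balanced, we fix an integer-valued function $\phi$ on its states such that
\[
N_Y(\pi)-N_X(\pi)=\phi(t)-\phi(s)
\]
for every path $\pi$ in $F$ from $s$ to $t$.

\begin{defi}\label{dbri}
A \emph{bridge} is a path in $\cG$ from an $X$-state to a $Y$-state. If $\pi$ is a bridge from $s$ to $t$ in a balanced component $F$, its \emph{level} is
\begin{equation}\label{elev}
\lev(\pi)=N_X(\pi)+\phi(t)=N_Y(\pi)+\phi(s).
\end{equation}
Let $Z_{F,n}$ be the set of labels of the bridges in $F$ of level $n$.
\end{defi}

The language $Z_{F,n}$ is rational, and it is finite if $X$ is finite. It is empty for $n<\min\phi$. It is nonempty for $n>\max\phi$, since we may start at an $X$-state $s$ and walk in $F$ until we have entered $Y$-states $n-\phi(s)$ times.

We will use (\ref{elev}) as follows. Among the bridges in $F$ with a given end, adding a return at the beginning of the projection to $\cA$ raises the level by one. Among those with a given origin, adding a return at the end of the projection to $\cB$ raises the level by one.

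\begin{lemma}\label{lbri}
Every word of a conjugator from $X$ to $Y$ labels a bridge in a full component of $\cG$.
\end{lemma}
\begin{proof}
Let $z$ be such a word, and let $u\in X^*$ and $v\in Y^*$ be rich. By Lemma~\ref{lsuf}, $zv$ labels a path in $\cA$ with origin $1$, and $uz$ labels a path in $\cB$ with end $1$. Hence $uzv$ labels a path in $\cG$ whose part over $z$ is a bridge. This path meets a full component over $u$ and a full component over $v$. By Lemma~\ref{lful}(1) they are equal, so the bridge lies in that component.
\end{proof}

The next lemma is the key step. It says that the factorizations supplied by the equation $XZ=ZY$ can be read off along paths in $\cG$.

\begin{lemma}\label{lkey}
Let $Z$ be a conjugator from $X$ to $Y$, and let $z\in Z$ label a bridge $\pi_0$ in a full component $F$. Let $\sigma$ be a path in $F$ from an $X$-state to the origin of $\pi_0$. Put $N=N_X(\sigma)$, let $u\in X^N$ be the label of $\sigma$, and write $uz=z'v$ with $z'\in Z$ and $v\in Y^N$. Then
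\[
\sigma\pi_0=\pi'\pi'',
\]
where $\pi'$ is a bridge with label $z'$ and $\pi''_\cB$ is the closed path at $1$ with label $v$.
\end{lemma}
\begin{proof}
Since $F$ is full and strongly connected, it contains a path $\tau$ from an $X$-state to the origin of $\sigma$ whose label $u_0$ is rich. Then $u_0\in X^*$. By Lemma~\ref{lsuf}, $u_0z'$ labels a path in $\cB$ with end $1$. Follow it by the closed path at $1$ with label $v$. The resulting path has the same label $u_0uz$ and the same end as $(\tau\sigma\pi_0)_\cB$. By Lemma~\ref{lric}(1), these two paths coincide over $uz$.
\end{proof}

\begin{prop}\label{pnec}
Let $Z$ be a conjugator from $X$ to $Y$, and let $z\in Z$ label a bridge $\pi_0$ in a full component $F$. Then $F$ is admissible. Moreover, for $n=\lev(\pi_0)$:
\begin{itemize}
\item[\rm(1)] $Z_{F,n}\subseteq Z$;
\item[\rm(2)] $Z_{F,n}$ is a conjugator from $X$ to $Y$;
\item[\rm(3)] $XZ_{F,n}=Z_{F,n+1}$.
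\end{itemize}
\end{prop}
\begin{proof}
For every path $\sigma$ as in Lemma~\ref{lkey}, we have
\[
N_Y(\sigma)+N_Y(\pi_0)\geq N_Y(\pi'')=N_X(\sigma).
\]
If $F$ had a closed path with $N_Y<N_X$, then a path $\sigma$ that goes around it many times would violate this inequality. By duality, $F$ has no closed path with $N_X<N_Y$ either. So $F$ is balanced, and $n$ is defined.

In Lemma~\ref{lkey}, the bridge $\sigma\pi_0$ has level $n+N$, and $\pi'$ is obtained from it by removing $N$ returns of $\cB$. Hence
\begin{equation}\label{esame}
\lev(\pi')=n .
\end{equation}

We show that $F$ is left closing with $d=n-\min\phi+2$. Let $\pi_1$ and $\pi_2$ be paths in $F$ with the same projection to $\cA$ and the same end. Consider a moment by which they have entered $X$-states at least $d$ times. Delete from both paths everything up to their first entry into an $X$-state. Then append to both the same path in $F$ leading to the origin of $\pi_0$. This gives paths $\sigma_1$ and $\sigma_2$ with the same projection to $\cA$, and so with the same label.

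Apply Lemma~\ref{lkey} to both, using the same $z'$ and $v$. We get $\sigma_i\pi_0=\pi_i'\pi_i''$. The paths $\pi''_1$ and $\pi''_2$ have the same two projections, so they are equal. By (\ref{elev}) and (\ref{esame}), we have $N_X(\pi'_i)\leq n-\min\phi<d-1$. Thus $\pi_i'$ ends before the chosen moment, and $\pi_1$ and $\pi_2$ are in the same state at that moment. By duality, $F$ is also right closing.

To prove (1), let $\pi$ be a bridge in $F$ of level $n$. Extend it in $F$ to a path $\sigma$ that ends at the origin of $\pi_0$, and apply Lemma~\ref{lkey}. Both $\pi$ and $\pi'$ are initial segments of $\sigma\pi_0$ that end in $Y$-states. By (\ref{elev}) and (\ref{esame}), $N_Y(\pi)=N_Y(\pi')$. Hence $\pi=\pi'$, and the label of $\pi$ is $z'\in Z$.

To prove (2), let $\pi$ be a bridge in $F$ of level $n$ with label $z_1$, and let $x\in X$. By (1), $xz_1=z_2y$ for some $z_2\in Z$ and $y\in Y$. Let $u\in X^*$ be rich. In $\cA$, take the closed path at $1$ with label $ux$, followed by $\pi_\cA$. In $\cB$, take a path with label $uz_2$ and end $1$ (Lemma~\ref{lsuf}), followed by the return with label $y$. Together they form a path in $\cG$ with the same end as $\pi$.

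By Lemma~\ref{lric}(2), the part of this path over $xz_1$ lies in $F$. It is a bridge of level $n+1$, and its part over $z_2$ is a bridge of level $n$. Thus
\[
XZ_{F,n}\subseteq Z_{F,n}Y\quad\text{and}\quad XZ_{F,n}\subseteq Z_{F,n+1}.
\]
The dual argument gives $Z_{F,n}Y\subseteq XZ_{F,n}$, which proves (2). Finally, $XZ_{F,n}$ is a conjugator whose words label bridges in $F$ of level $n+1$. Applying (1) to this conjugator gives $Z_{F,n+1}\subseteq XZ_{F,n}$, and (3) follows.
\end{proof}

We now prove the converse.

\begin{prop}\label{psuf}
If $F$ is an admissible component of $\cG$, then $Z_{F,n}$ is a conjugator from $X$ to $Y$ for all sufficiently large $n$.
\end{prop}
\begin{proof}
Let $d$ be as in Definition~\ref{dadm}(b), and let $\pi^*$ be as in Lemma~\ref{llif}. Take $n\geq\max\phi+\max\{d,1\}$. Let $\pi$ be a bridge in $F$ of level $n$ with label $z$. Let $x\in X$, and let $\xi$ be the return in $\cA$ with label $x$. Choose a path $\rho$ in $F$ from the end of $\pi$ to the origin of $\pi^*$.

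The path $\xi\,(\pi\rho\pi^*)_\cA$ has a lift in $F$ with the same end as $\pi^*$. Write this lift as $\tilde\xi\tilde\pi\theta$, where $\tilde\xi$ and $\tilde\pi$ are lifts of $\xi$ and $\pi_\cA$. The paths $\tilde\pi\theta$ and $\pi\rho\pi^*$ have the same projection to $\cA$ and the same end. Since $N_X(\pi)\geq d$, the paths $\tilde\pi$ and $\pi$ have the same end.

Therefore $\tilde\xi\tilde\pi$ is a bridge in $F$ of level $n+1$ with label $xz$. It enters $Y$-states at least twice, so its projection to $\cB$ ends with a return. Removing the corresponding part leaves a bridge of level $n$. Hence $xz\in Z_{F,n}Y$, and we have shown that $XZ_{F,n}\subseteq Z_{F,n}Y$. For large $n$, the dual argument gives the opposite inclusion. Finally, $Z_{F,n}\neq\emptyset$ because $n>\max\phi$.
\end{proof}

\section{Conjugacy of Rational Codes}\label{srat}

We begin with the decision problem. The codes may be given by deterministic automata or, when they are finite, by lists of words.

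\begin{theorem}\label{tpoly}
Let $X$ and $Y$ be rational codes with automata $\cA$ and $\cB$. Then $X\sim_lY$ if and only if $\cA\times\cB$ has a component $F$ that satisfies $\lam(F)=\lam(\cA)=\lam(\cB)$ and is balanced, left closing and right closing. All such components can be found in polynomial time. Consequently, $X\sim_lY$ and $X\sim_cY$ are decidable in polynomial time.
\end{theorem}
\begin{proof}
If $X\sim_lY$, then such a component exists by Lemmas~\ref{lsuf} and~\ref{lbri} and Proposition~\ref{pnec}. Conversely, let $F$ be such a component. By (P2), the automata $F$, $\cA$ and $\cB$ have the same labels. So the standing assumption of Sections~\ref{sful} and~\ref{sbri} holds, and $F$ is admissible. Proposition~\ref{psuf} then gives a conjugator.

It remains to test the conditions for a given component $F$. The three spectral radii are the largest real roots of the characteristic polynomials of the adjacency matrices. Real roots of integer polynomials can be compared exactly in polynomial time \cite[Chapter~10]{BaPR06}. To test whether $F$ is balanced, define $\phi$ along a spanning tree and check its defining equation on every edge.

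Let $\Gamma$ be the digraph whose vertices are the pairs of states of $F$ with the same first coordinate. Its edges are the pairs of edges of $F$ with the same projection to $\cA$. We claim that $F$ is not left closing if and only if some pair $(s,s')$ of distinct $X$-states lies on a nonempty closed path of $\Gamma$ and has a path to the diagonal.

If there is such a pair, then going around the closed path many times violates Definition~\ref{dadm}(b) for every $d$. Conversely, let $F$ have $m$ states, and suppose that (b) fails for $d=m^2+1$. The two offending paths have the same label and the same end. Since $\cG$ is unambiguous, they are in different states not only at the offending moment but at all earlier moments. So some pair of distinct $X$-states occurs twice. This proves the claim, and the condition in the claim is tested by graph search. The test for right closing is dual.
\end{proof}

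A conjugator is \emph{minimal} if no proper subset of it is a conjugator. We can now describe all solutions of (\ref{emain}).

\begin{theorem}\label{tmain}
Let $X$ and $Y$ be rational codes. One can compute rational languages $Z_1,\ldots,Z_r$ $(r\geq0)$ such that:
\begin{itemize}
\item[\rm(1)] the minimal conjugators from $X$ to $Y$ are exactly the sets $X^kZ_i$, where $k\geq0$ and $1\leq i\leq r$;
\item[\rm(2)] a language is a conjugator from $X$ to $Y$ if and only if it is a nonempty union of minimal conjugators;
\item[\rm(3)] a conjugator that meets a minimal conjugator contains it;
\item[\rm(4)] if $X$ is finite, then every $Z_i$ is finite.
\end{itemize}
\end{theorem}
\begin{proof}
Let $F_1,\ldots,F_r$ be the components found in Theorem~\ref{tpoly}. If $r=0$, there are no conjugators and nothing to prove. Let $r\geq1$. By Proposition~\ref{psuf}, for each $i$ there is a least integer $n_i$ such that $Z_{F_i,n_i}$ is a conjugator. Put $Z_i=Z_{F_i,n_i}$. Equality of rational languages is decidable, so $n_i$ can be found by trying $n=\min\phi,\ \min\phi+1,\ldots$ in turn. Statement (4) was noted after Definition~\ref{dbri}.

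By Proposition~\ref{pnec}(3) and induction,
\[
X^kZ_i=Z_{F_i,\,n_i+k}\qquad(k\geq0).
\]
These sets are conjugators. By Proposition~\ref{pnec}(1), a conjugator that meets one of them contains it. In particular, they are minimal.

Let $Z$ be any conjugator and let $z\in Z$. By Lemma~\ref{lbri} and Proposition~\ref{pnec}, there are $i$ and $n$ such that $z\in Z_{F_i,n}\subseteq Z$ and $Z_{F_i,n}$ is a conjugator. Then $n\geq n_i$, so $Z_{F_i,n}=X^{n-n_i}Z_i$. Hence $Z$ is a union of sets $X^kZ_i$. Statements (1)--(3) follow.
\end{proof}

\begin{cor}\label{cmain}
Let $X$ and $Y$ be rational codes with $X\sim_lY$. The largest conjugator from $X$ to $Y$ is $X^*(Z_1\cup\cdots\cup Z_r)$, so it is rational and computable. If $X$ is finite, there is a finite conjugator. Thus, on finite codes, $\sim_l$ and $\sim_c$ are the same whether they are computed in the monoid of all languages or in the monoid of finite languages.
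\end{cor}

\begin{example}
Let $X=Y=A^2$, with the two-state automaton. The product automaton has two components, and both are admissible. They give $Z_1=\{\eps\}$ and $Z_2=A$. So the minimal conjugators are the sets $A^n$, $n\geq0$.
\end{example}

In contrast with the case of words, $\sim_l$ is not symmetric on finite codes.

\begin{example}\label{easym}
Let $X=\{a,ba,bb\}$ and $Y=\{a,ab,bb\}$. Then $X$ is a prefix code, $Y$ is a suffix code, and $X\{\eps,b\}=\{\eps,b\}Y$. Suppose that $YW=WX$, and let $w\in W$. For $n\geq|w|$ we have $b^{2n}w\in WX^n$, so $W$ contains some power $b^j$. By Lemma~\ref{lsuf}, both $ab^j$ and $ab^{j+1}$ are suffixes of words of $X^*$. But in a word of $X^*$, the last $a$ is followed by an even number of letters $b$. Hence $X\sim_lY$, while $X\not\sim_cY$.
\end{example}

\section{Conjugacy and Shift Equivalence of Finite Codes}\label{sfin}

A product $PQ$ of languages is \emph{unambiguous} if each of its words has only one factorization $pq$ with $p\in P$ and $q\in Q$. For $X=Y$, the following lemma goes back to Ratoandromanana \cite{Ra89}.

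\begin{lemma}\label{luna}
If $Z$ is a conjugator from a rational code $X$ to a rational code $Y$, then the products $XZ$ and $ZY$ are unambiguous.
\end{lemma}
\begin{proof}
Suppose that $z_1y_1=z_2y_2$, where $z_i\in Z$ and $y_i\in Y$. Let $u\in X^*$ be rich. By Lemma~\ref{lsuf}, $uz_iy_i$ labels a path in $\cB$ that ends with the return labelled $y_i$. By Lemma~\ref{lric}(1), the two paths coincide over $z_1y_1$, so $y_1=y_2$ and $z_1=z_2$. The proof for $XZ$ is dual.
\end{proof}

For a finite nonempty language $P$, let $\mu(P)$ be the least length and $\ell(P)$ the average length of its words.

Let $Z$ be a minimal conjugator between finite codes $X$ and $Y$. It is finite by Theorem~\ref{tmain}. By Lemma~\ref{luna}, the equation $xz=z'y$ defines a bijection $(x,z)\mapsto(z',y)$ from $X\times Z$ onto $Z\times Y$. In particular, $|X|=|Y|$.

Let $\Gamma(Z)$ be the digraph on $Z$ with one edge from $z$ to $z'$ for each such equation. All its indegrees and outdegrees equal $|X|$. The vertices of a connected component form a conjugator, so $\Gamma(Z)$ is connected, and therefore strongly connected. It follows that the uniform distribution on $Z$ is the only stationary distribution of the \emph{forward walk}, which follows a uniformly chosen outgoing edge. The same is true of the \emph{backward walk}, which goes back along a uniformly chosen incoming edge.

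\begin{lemma}\label{lave}
Let $X$, $Y$ and $T$ be finite codes. Let $Z$ and $W$ be minimal conjugators from $X$ to $Y$ and from $Y$ to $T$, respectively. If $C\subseteq ZW$ is a minimal conjugator from $X$ to $T$, then $\ell(C)=\ell(Z)+\ell(W)$.
\end{lemma}
\begin{proof}
For $x\in X$ and $(z,w)\in Z\times W$, write $xz=z'y$ and $yw=w't$, where $z'\in Z$, $y\in Y$, $w'\in W$ and $t\in T$. Draw an edge from $(z,w)$ to $(z',w')$. The map $(x,z,w)\mapsto(z',w',t)$ is a bijection, so all indegrees and outdegrees of this digraph equal $|X|$.

Let $\Omega=\{(z,w):zw\in C\}$. We have $x(zw)=(z'w')t$, and the product $(ZW)T$ is unambiguous by Lemma~\ref{luna}. Since $XC=CT$, no edge leaves $\Omega$. By counting degrees, no edge enters $\Omega$ either. So the uniform distribution on $\Omega$ is stationary for both the forward and the backward walk.

The maps $(z,w)\mapsto z$ and $(z,w)\mapsto zw$ carry the forward walk on $\Omega$ to the forward walks on $\Gamma(Z)$ and $\Gamma(C)$, since each step is determined by a uniform choice of $x$. The map $(z,w)\mapsto w$ carries the backward walk on $\Omega$ to the backward walk on $\Gamma(W)$, since each step is determined by a uniform choice of $t$. Hence, for a uniform $(z,w)\in\Omega$, the words $z$, $w$ and $zw$ are uniform in $Z$, $W$ and $C$. Now take expectations in $|zw|=|z|+|w|$.
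\end{proof}

The comparison of shortest words in the next proof is the leading-term argument familiar from Bergman's work on centralizers \cite{Be69}.

\begin{lemma}\label{lcen}
Let $X$ be a finite code. A minimal conjugator $C$ from $X$ to $X$ is determined by $\mu(C)$. It is also determined by $\ell(C)$.
\end{lemma}
\begin{proof}
Let $X_0$ and $C_0$ be the sets of shortest words of $X$ and $C$, and let $N\geq\mu(C)$. From $X^NC=CX^N$ we get $X_0^NC_0=C_0X_0^N$. So $C_0$ is the set of prefixes of length $\mu(C)$ of the words of $X_0^N$. Hence two minimal conjugators with the same value of $\mu$ meet, and they are equal by Theorem~\ref{tmain}(3).

Define
\[
\delta(C)=\frac{\ell(C)}{\ell(X)}-\frac{\mu(C)}{\mu(X)} .
\]
By Lemma~\ref{luna}, $\delta(XC)=\delta(C)$. So, by Theorem~\ref{tmain}(1), $\delta$ takes only finitely many values. Let $C'\subseteq C^2$ be the minimal conjugator that contains a given shortest word of $C^2$. Then $\mu(C')=2\mu(C)$, and $\ell(C')=2\ell(C)$ by Lemma~\ref{lave}. The finite set of values of $\delta$ is thus closed under doubling, so $\delta=0$. Therefore $\ell(C)$ determines $\mu(C)$.
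\end{proof}

\begin{theorem}\label{tse}
Let $X$ and $Y$ be finite codes. Then $X\sim_cY$ if and only if $X\sim_sY$. In that case, (\ref{es}) is satisfied by finite languages.
\end{theorem}
\begin{proof}
The languages in (\ref{es}) are nonempty, so $X\sim_sY$ implies $X\sim_cY$. Conversely, let $Z$ and $W$ be minimal conjugators from $X$ to $Y$ and from $Y$ to $X$. They are finite. Replacing $Z$ by $XZ$, we may assume that $n=\mu(Z)+\mu(W)\geq1$. Put $m=\mu(X)$. Then $m=\mu(Y)$, because $XZ=ZY$.

The language $ZW$ is a union of minimal conjugators from $X$ to $X$. By Lemma~\ref{lave} they all have the same average length, so by Lemma~\ref{lcen} there is only one of them. Thus $ZW$ is minimal. By the same argument and induction, $(ZW)^m$ is minimal. Since $\{\eps\}$ is a minimal conjugator from $X$ to $X$, so is $X^n$, by Theorem~\ref{tmain}(1).

Now $\mu((ZW)^m)=mn=\mu(X^n)$, so $(ZW)^m=X^n$ by Lemma~\ref{lcen}. In the same way, $(WZ)^m=Y^n$. The language $W'=W(ZW)^{m-1}$ is a conjugator from $Y$ to $X$, and it satisfies $ZW'=X^n$ and $W'Z=Y^n$.
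\end{proof}

\section{Strong Shift Equivalence of Finite Codes}\label{swil}

We identify a finite language with the sum of its words in the free ring $\mathbb Z\langle A\rangle$. A polynomial is then a language exactly when its coefficients lie in $\{0,1\}$. If the ring product of two languages is a language, then it equals their product as languages, and that product is unambiguous. The codes below have the form $US$ and $SU$, where the polynomial $U$ has one negative coefficient.

\begin{theorem}\label{twil}
There are finite codes $X$ and $Y$ such that $X\sim_sY$, but $X$ and $Y$ are not related by $\sim_p^*$ in the monoid of all languages.
\end{theorem}
\begin{proof}
Let $A=\{a_1,a_3,b,c\}$. For a Laurent polynomial $f=\sum f_{ij}s^it^j$ in commuting variables, with all exponents at least $-3$, put $[f]=\sum f_{ij}\,b^{i+3}cb^{j+3}$. Let $k(t)=t^{-3}+t^{-1}+t+t^3$, and define
\[
U=[\,k(s)+k(t)-1\,],\qquad S=\sum_{p\in\{1,3\}}(1+b^p)\,a_p\,(1+b^p).
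\]
For $p\in\{1,3\}$ we have $k(t)(1+t^p)=1+t^p+r_p(t)$, where
\[
r_1=t^{-3}+t^{-2}+t^{-1}+t^2+t^3+t^4,\qquad r_3=t^{-3}+t^{-1}+t+t^2+t^4+t^6 .
\]
So, for $p,q\in\{1,3\}$,
\begin{align}
U(1+b^q)&=[\,k(s)(1+t^q)+r_q(t)\,],\label{eu}\\
(1+b^p)U(1+b^q)&=[\,(1+s^p+r_p(s))(1+t^q)+(1+s^p)r_q(t)\,].\notag
\end{align}
The exponents $0$ and $p$ do not occur in $r_p$, so both expressions are languages. By symmetry, $(1+b^p)U$ is a language too.

Consider an alternating product of factors $U$ and $S$ that contains at least one factor $S$. It expands into a sum, over sequences of letters $a_p$, of products in which these letters separate blocks of the forms $1+b^p$, $U(1+b^q)$, $(1+b^p)U$ and $(1+b^p)U(1+b^q)$. The blocks are languages over $\{b,c\}$. Hence every such alternating product is a language.

Put $X=US$, $Y=SU$, $Z=USU$ and $W=S$. Then $XZ=ZY$, $YW=WX$, $ZW=X^2$ and $WZ=Y^2$, so $X\sim_sY$. All powers of $X$ and $Y$ are unambiguous, and each word of $X^n$ or $Y^n$ contains exactly $n$ letters $c$. So $X$ and $Y$ are codes. Each has $56$ words.

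Let $\mathcal C$ be the set of languages of the form $b^{-e}Xb^e$, $e\in\mathbb Z$, where the product is computed in the free group on $A$. We claim that if $X'=b^{-e}Xb^e\in\mathcal C$ and $X'=PQ$, then $P$ or $Q$ consists of a single power of $b$. The claim implies that $QP\in\mathcal C$, so the $\sim_p^*$-class of $X$ lies in $\mathcal C$. This will finish the proof, because $c$ precedes $a_p$ in the words of every member of $\mathcal C$, while $c$ follows $a_p$ in the words of $Y$.

Every word of $X'$ lies in $b^*cb^*\{a_1,a_3\}b^*$. Therefore one of the following three cases occurs.
\vskip 1mm
\noindent\textbf{Case 1.} $P\subseteq b^*$.
\vskip 1mm
In (\ref{eu}) with $q=3$, the power $t^6$ occurs in only one term. So exactly one word of $X'$ ends with $cb^9a_3b^e$. Write it as $p_0q_0$ with $p_0\in P$ and $q_0\in Q$. All words of $Pq_0$ have the same ending, so $P=\{p_0\}$.
\vskip 1mm
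\noindent\textbf{Case 2.} $Q\subseteq b^*$.
\vskip 1mm
The words of $X'$ that contain $a_p$ end with $a_pb^e$ or $a_pb^{e+p}$. The language $P$ has a word containing $a_1$ and a word containing $a_3$. So the lengths of two distinct words of $Q$ would differ both by $1$ and by $3$. Hence $Q$ has one word.
\vskip 1mm
\noindent\textbf{Case 3.} $P\subseteq b^*cb^*$ and $Q\subseteq b^*\{a_1,a_3\}b^*$.
\vskip 1mm
Put $D_i=\{j:b^{i+3-e}cb^j\in P\}$, and let $E_p$ be the set of all $j$ such that some word of $Q$ begins with $b^ja_p$. By (\ref{eu}),
\[
D_1+E_1=\{3,4\},\qquad D_1+E_3=\{3,6\},\qquad D_0+E_3=\{0,2,4,5,7,9\}.
\]
The first two equations force $D_1$ to have one element. Then $E_3$ consists of two numbers that differ by $3$. So every element of $D_0+E_3$ differs by $3$ from another element of this set. This fails for $0$, so Case~3 cannot occur. The claim is proved.
\end{proof}

\section{Problems}\label{spro}

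Our arguments use the unambiguity of both automata. A code can, however, be conjugate to a language that is not a code. For example, $a\{\eps,b,bb\}\sim_p\{\eps,b\}a\{\eps,b\}$.

\begin{prob}
Is $X\sim_lY$ decidable for rational languages $X$ and $Y$ when only one of them is assumed to be a code?
\end{prob}

The averaging argument of Section~\ref{sfin} requires finite codes.

\begin{prob}
Do $\sim_c$ and $\sim_s$ coincide on all rational codes?
\end{prob}

The relation $\sim_p$ preserves the maximal length of the words of a finite language. So the $\sim_p^*$-class of a finite code is finite and computable. This argument does not apply to infinite codes.

\begin{prob}
Is $\sim_p^*$ decidable on rational codes? Is it decidable in polynomial time on finite codes?
\end{prob}

\end{document}
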